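\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\asp}{\mathfrak{sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\def\Sp{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\im}{\operatorname{im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{Coisotropic actions on Complex Grassmannians: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the classification of the compact connected
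subgroups of $\SU(n)$ that act coisotropically on $Gr(k,n)$,
$2\le k\le n/2$. It does not use the classification of multiplicity free
representations. One dimension inequality, applied to subquotients of
$\C^n$, determines the possible semisimple parts. Row reduction then gives
the exact condition on the center.
\end{abstract}

\section{Introduction and Preliminaries}

This paper contains a new proof of the classification of coisotropic actions
on the Grassmannian $M=Gr(k,n)$ of $k$-planes in $\C^n$. A compact connected
group $K\subseteq\SU(n)$ acts \emph{coisotropically} on $M$ if its principal
orbits are coisotropic for the K\"ahler form. For $k=1$, finding these groups
amounts to finding the multiplicity free representations, which was done by
Kac \cite{Kac}, Benson and Ratcliff \cite{BR} and Leahy \cite{Le}. By duality
the remaining range is
$$2\le k\le n/2,$$
which we assume throughout. It was treated by Biliotti and Gori \cite{BG},
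and later by Avdeev and Petukhov \cite{AP} as part of their work on all flag
varieties of $\SL(n)$. For semisimple groups the answer is the following.

\begin{thm}\label{ss}
A compact connected semisimple subgroup $K$ of $\SU(n)$ acts coisotropically
on $M$ if and only if its Lie algebra $\mf k$ is, up to conjugation, listed
in Table $1$.
\end{thm}

\begin{center}
{\bf Table 1}\nopagebreak

\medskip
$\begin{array}{|c|c|c|}\hline
\mf k & M & \text{conditions}\\ \hline\hline
\su(n),\ \ \so(n),\ \ \asp(n/2) & Gr(k,n) & \\ \hline
\mf{spin}(7) & Gr(2,8) & \\ \hline
\asp(l) & Gr(k,2l+1) & \\ \hline
\su(p)+\su(q) & Gr(k,p+q) & p>k\\ \hline
\su(p)+\su(q) & Gr(k,p+q+1) & p,q>k\\ \hline
\su(p)+\asp(l) & Gr(k,p+2l) & p>k;\ \ k\le3\text{ or }l=2\\ \hline
\su(p)+\su(q)+\su(m) & Gr(2,p+q+m) & p,q>2\\ \hline
\su(p)+\su(q)+\asp(l) & Gr(2,p+q+2l) & p,q>2\\ \hline
\end{array}$
\end{center}

In Tables 1 and 2 we take $p,q,m\ge1$ and $l\ge2$. The algebra $\asp(l)$ acts
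on $\C^{2l}$, and $\mf{spin}(7)$ acts on $\C^8$ by the spin representation.
The symbol $\su(1)$ stands for the zero algebra acting on $\C$. Sums are
embedded block diagonally.

For an arbitrary $K$ write $\mf k=\mf z+\mf k'$, where $\mf z$ is the center
and $\mf k'$ is semisimple. Choose an orthogonal decomposition
$\C^n=V_1\oplus\dots\oplus V_r$ into irreducible $K$-modules. Let $\mf k_i$
be the image of $\mf k'$ in $\su(V_i)$, and let $\chi_i$ be the linear form
by which $\mf z$ acts on $V_i$. Put
$$\Sigma=\{\,i:\ \mf k_i\ne\su(V_i)\ \text{ or }\ \dim V_i\le k\,\}.$$

\begin{thm}\label{main}
A compact connected subgroup $K$ of $\SU(n)$ acts coisotropically on $M$ if
and only if both of the following hold:
\begin{itemize}
\item[(i)] $\mf k'=\mf k_1+\dots+\mf k_r$, and this sum is, up to order and
conjugation, listed in Table $2$;
\item[(ii)] the forms $\chi_i$, $i\in\Sigma$, are affinely independent, or
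the sum is that of row $3$.
\end{itemize}
\end{thm}

\begin{center}
{\bf Table 2}\nopagebreak

\medskip
$\begin{array}{|c|c|c|c|}\hline
\text{row} & r & \mf k_1+\dots+\mf k_r & \text{conditions}\\ \hline\hline
1 & 1 & \su(n),\ \ \so(n),\ \ \asp(n/2) & \\ \hline
2 & 1 & \mf{spin}(7) & k=2\\ \hline
3 & 2 & \asp(l)+\su(1) & \\ \hline
4 & 2 & \su(p)+\su(q) & p\ge q\\ \hline
5 & 3 & \su(p)+\su(q)+\su(1) & p\ge q\\ \hline
6 & 2 & \su(p)+\asp(l),\ \ p\ge2 & k=3,\ \text{or}\ k\ge4\text{ and }l=2\\ \hline
7 & 2,3 & \text{any other sum of terms }\su(m),\ \asp(l) & k=2\\ \hline
\end{array}$
\end{center}

Affine independence is no condition if $|\Sigma|\le1$. Two forms are affinely
independent when they are distinct, and three when they are not collinear.
Thus Theorem \ref{ss} is the case $\mf z=0$ of Theorem \ref{main}.

These are Theorems 1.1 and 1.2 of \cite{BG} with corrected tables. (We refer
to the arXiv version of \cite{BG}, and we keep the transitive group $\SU(n)$
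in the list.) Corrections are needed in both directions. Table 1 of \cite{BG}
admits $\su(3)+\su(2)+\su(2)$ on $Gr(2,7)$, although a Borel subgroup has
dimension $9<\dim M$. On the other hand, the tables of \cite{BG} leave out,
among others, $\asp(l)$ on $Gr(3,2l+1)$ and $\R+\asp(l)+\asp(l')$ on
$Gr(2,2l+2l')$. The correct list is that of Avdeev and Petukhov: Theorem
\ref{main} is equivalent to rows 1--15 of \cite[Table 1]{AP}, with their
conditions on the center gathered into the single rule (ii). What we
contribute is the proof. We do not discuss the application to polar actions
made in \cite{BG}.

We shall use two general theorems. The first is the equivalence theorem of
Huckleberry and Wurzbacher, specialized to $M$.

\begin{thm}[\cite{HW}]\label{hw}
A compact connected subgroup $K$ of $\SU(n)$ acts coisotropically on $M$ if
and only if a Borel subgroup of $K^\C$ has an open orbit in $M$.
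\end{thm}

\begin{thm}[Brion \cite{Br}, Vinberg \cite{Vi}]\label{bv}
Let a connected complex reductive group act on an irreducible normal variety.
If a Borel subgroup has an open orbit, then it has finitely many orbits.
\end{thm}

\noindent
Apart from these we need only textbook facts on algebraic groups and highest
weights, including the dimensions of the smallest modules of the simple Lie
algebras.

Let us compare the method with the earlier ones. The proof in \cite{BG}
descends through chains of maximal subgroups and looks up slice
representations in the lists of \cite{Kac,BR}. It also uses the
classifications of prehomogeneous vector spaces and of transitive actions.
The proof in \cite{AP}, which develops ideas of \cite{Pe}, passes to
$Gr(2,n)$ and $Gr(1,n)$ by a theorem of Losev. It then works from the
classification of multiplicity free representations and that of the Levi
subgroups acting spherically on flag varieties. None of these results is used
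here.

We keep the dimensional condition used in \cite{BG} and the idea of lowering
$k$ from \cite{Pe,AP}. Our main observation is that the dimensional condition
holds for every Borel stable \emph{subquotient} of $\C^n$, and that in this
form it implies (i) by itself. To obtain (ii) and the converse, we divide the
space of $n\times k$ matrices by the Borel subgroup first and by $\GL(k)$
afterwards, as Gelfand and MacPherson \cite{GM} did for a torus. What remains
is at most three flags in $\C^k$, together with some tensors.

The paper is arranged as follows. Section 2 has five subsections. The first
three prove that (i) is necessary. The last two show that, given (i), the
action is coisotropic exactly when (ii) holds. The Appendix records the
dimensions of the small modules.

\section{Proof of Theorem \ref{ss} and Theorem \ref{main}}

It suffices to prove Theorem \ref{main}. Put $V=\C^n$ and $G=K^\C$. Let $B$
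be a Borel subgroup of $G$, let $Z$ be the connected center and $G'$ the
derived group, and let $G_i$ be the image of $G'$ in $\SL(V_i)$. From now on
$\SL(m)$, $\SO(m)$, $\Sp(l)\subseteq\SL(2l)$ and $\Spin(7)\subset\SO(8)$
denote the complex groups. Compact real forms are conjugate, and equivalent
unitary representations are unitarily equivalent. So we may check (i) on the
complex groups. By Theorem \ref{hw}, we must decide when $B$ has an open
orbit in $M$.

\subsection{The dimensional condition for subquotients}

The following lemma is known. The criterion in its proof is a special case of
\cite[Theorem B]{AG}; compare also \cite{GLMS,AP}. For Grassmannians it takes
only a few lines.

\begin{lem}\label{lower}
If a connected algebraic group $H\subseteq\GL(V)$ has finitely many orbits in
$Gr(k,n)$, then it has finitely many orbits in $Gr(j,n)$ for $1\le j\le k$.
\end{lem}

\begin{proof}
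Let $\mathcal N_s$ be the variety of those $A\in\operatorname{End}V$ of rank
$s$ that satisfy $A^2=0$ and $\operatorname{tr}(A\,\mf h)=0$. For $j\le n/2$
consider
$$C=\{(\pi,A)\in Gr(j,n)\times\operatorname{End}V:\
\im A\subseteq\pi\subseteq\ker A,\ \ \operatorname{tr}(A\,\mf h)=0\}.$$
The cotangent space of $Gr(j,n)$ at $\pi$ is $\operatorname{Hom}(V/\pi,\pi)$,
so the fibre of $C$ over $\pi$ is the conormal space of the orbit $H\pi$. Let
$X_d$ be the union of the orbits of dimension $d$, a locally closed set. The
part of $C$ over $X_d$ has dimension $\dim X_d+j(n-j)-d$. There are finitely
many orbits exactly when $\dim X_d\le d$ for all $d$, that is, when
$\dim C\le j(n-j)$.

Now project to the second factor. For $s\le j$ the fibre over
$A\in\mathcal N_s$ is the Grassmannian of $(j-s)$-planes in $\ker A/\im A$.
Its dimension is $(j-s)(n-j-s)=j(n-j)-s(n-s)$. Hence $H$ has finitely many
orbits in $Gr(j,n)$ if and only if
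$$\dim\mathcal N_s\le s(n-s)\qquad\text{for all }s\le j.$$
This condition becomes weaker as $j$ decreases.
\end{proof}

By a \emph{subquotient} of $V$ we mean a quotient $U=U''/U'$ of two
$B$-stable subspaces. We write $b(U)$ for the dimension of the image of $B$
in $\PGL(U)$.

\begin{prop}
If $B$ has an open orbit in $M$, then every subquotient $U$ of $V$ satisfies
\begin{equation}\label{dim}
b(U)\ge j(\dim U-j)\qquad\text{for }1\le j\le k.
\end{equation}
\end{prop}

\begin{proof}
We may assume $j<\dim U$. By Theorem \ref{bv} and Lemma \ref{lower}, $B$ has
finitely many orbits on the $j$-planes of $V$. Every $j$-plane of $U$ is the
image of a $j$-plane of $U''$. So $B$ has finitely many orbits in the
Grassmannian of $j$-planes of $U$, and one of them is open.
\end{proof}

In the next two subsections we assume that $B$ has an open orbit in $M$.

\subsection{The irreducible summands}

\begin{prop}\label{irr}
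Each $G_i\subseteq\SL(V_i)$ is one of the groups $\SL(m)$ $(m\ge1)$,
$\Sp(l)$ $(l\ge2)$, $\SO(m)$ $(m\ge3)$, $\Spin(7)$.
\end{prop}

\begin{proof}
If $G_i$ is trivial, it is $\SL(1)$. If $G_i$ is simple, (\ref{dim}) with
$U=V_i$ and $j=2$ shows that its Borel subgroup has dimension at least
$2(\dim V_i-2)$. By Table I in the Appendix, only the groups in the statement
satisfy this.

Otherwise $V_i=W_1\otimes W_2$ with $2\le\dim W_1\le\dim W_2$, where two
complementary factors of $G_i$ act on $W_1$ and $W_2$. Suppose
$\dim W_2\ge3$. The Borel subgroups of the factors preserve a plane in $W_1$
and a $3$-plane in $W_2$. The tensor product $U$ of these has dimension $6$,
and $b(U)\le2+5<8$, which contradicts (\ref{dim}) for $j=2$. Hence
$G_i=\SL(2)\otimes\SL(2)=\SO(4)$.
\end{proof}

\subsection{The reducible case}

A direct sum of subquotients of different summands $V_i$ is a subquotient of
$V$. We first use this to exclude all diagonal embeddings.

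\begin{prop}
$G'=G_1\times\dots\times G_r$.
\end{prop}

\begin{proof}
Otherwise some simple ideal of $\mf g'$ acts nontrivially on two summands,
say $V_1$ and $V_2$. Fix a maximal torus of $B$. Let $\alpha$ be a simple
root of this ideal and $X_\alpha$ a root vector. For $i=1,2$ choose a weight
vector $v_i\in V_i$, of weight $\mu_i$, with $X_\alpha v_i\ne0$. Consider the
$B$-module generated by $v_i$. Since $\alpha$ is simple, its weights $\mu_i$
and $\mu_i+\alpha$ have multiplicity one, and its other weight spaces span a
submodule. Let $U_i$ be the two dimensional quotient.

On $U=U_1\oplus U_2$ every positive root space except that of $\alpha$ acts
trivially. The maximal torus acts on $\PP(U)$ through the two characters
$\alpha$ and $\mu_1-\mu_2$. So $b(U)\le3<4$, which contradicts (\ref{dim})
for $j=2$.
\end{proof}

For subquotients of different summands we clearly have
\begin{equation}\label{sum}
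b(U_1\oplus\dots\oplus U_s)\le b(U_1)+\dots+b(U_s)+s-1.
\end{equation}
Every $V_i$ contains a $B$-stable line, with $b=0$. If $\dim V_i\ge2$, it
contains a $B$-stable plane, with $b\le2$. If $G_i$ preserves a nondegenerate
symmetric or skew form, then $V_i$ has $B$-stable isotropic subspaces $I$ of
all dimensions up to $\frac12\dim V_i$, and we can use $I^\perp/I$. For
$\SO(m)$ and $\Spin(7)$ this gives a subquotient of dimension $3$ with
$b\le2$, or one of dimension $4$ with $b\le4$. For $\Sp(l)$ it gives one of
dimension $4$ with $b=6$ and, if $l\ge3$, one of dimension $6$ with $b=12$.

Each situation below therefore contradicts (\ref{dim}). In line (c) we take
$U=V$. In the other lines $U$ is a sum of the pieces just described, and the
bound on $b(U)$ is (\ref{sum}).

\begin{center}\small
$\begin{array}{|c|l|c|c|c|c|}\hline
 & \text{situation} & \dim U & j & b(U)\le & j(\dim U-j)\\ \hline\hline
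\text{(a)} & r\ge4 & 1+1+1+1 & 2 & 3 & 4\\ \hline
\text{(b)} & r\ge2,\text{ some }G_i\text{ is }\SO(m)\text{ or }\Spin(7)
 & 3+1 & 2 & 3 & 4\\
 & & \text{or }4+1 & 2 & 5 & 6\\ \hline
\text{(c)} & k\ge3,\ r=1,\ G_1=\Spin(7) & 8 & 3 & 12 & 15\\ \hline
\text{(d)} & k\ge3,\ r=3,\text{ all }\dim V_i\ge2 & 2+2+2 & 3 & 8 & 9\\ \hline
\text{(e)} & k\ge3,\ r=3,\text{ some }G_i\text{ is symplectic}
 & 4+1+1 & 3 & 8 & 9\\ \hline
\text{(f)} & k\ge3,\ G'=\Sp(l)\times\Sp(l') & 4+4 & 3 & 13 & 15\\ \hline
\text{(g)} & k\ge4,\ G'=\SL(p)\times\Sp(l),\ p\ge2,\ l\ge3
 & 2+6 & 4 & 15 & 16\\ \hline
\end{array}$
\end{center}

If $r=1$, Proposition \ref{irr} and (c) leave rows 1 and 2 of Table 2. If
$r\ge2$, then by (a) and (b) we have $r\le3$, and each $G_i$ is special
linear or symplectic. For $k=2$ all such products are in Table 2. For $k\ge3$
and $r=3$, lines (d) and (e) leave row 5. For $k\ge3$ and $r=2$, lines (f)
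and (g) leave rows 3, 4 and 6. This proves that (i) is necessary.

\subsection{The passage to flags in $\C^k$}

From now on we assume (i). Then $B=Z\cdot(B_1\times\dots\times B_r)$, where
$B_i$ is a Borel subgroup of $G_i$. We use two elementary facts about a
surjective equivariant morphism $X\to\bar X$ of irreducible varieties.
\begin{itemize}
\item[(A)] If each fibre lies in one orbit, then $X$ has an open orbit if and
only if $\bar X$ has one.
\item[(B)] If the morphism is a bundle with irreducible fibres and
$x\in\bar X$ has an open orbit, then $X$ has an open orbit if and only if the
stabilizer of $x$ has one in the fibre over $x$.
\end{itemize}

Let $E=\C^k$ and $F=E^*$. Fix a summand $V_i=\C^m$ with $G_i\ne\Spin(7)$.
Note that $m=n\ge2k$ if $G_i=\SO(m)$. Choose coordinates in which the
invariant form $\omega$, if there is one, is antidiagonal, and $B_i$ consists
of the lower triangular matrices in $G_i$. A map
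$\varphi\in\operatorname{Hom}(E,V_i)=V_i\otimes F$ is a matrix with rows
$f_1,\dots,f_m\in F$. Let $j$ be as in the table below, and let $\Omega_i$ be
the open set where $f_1,\dots,f_j$ are linearly independent. To
$\varphi\in\Omega_i$ we attach the flag
$$F_1\subset\dots\subset F_j\subseteq F,\qquad
F_s=\langle f_1,\dots,f_s\rangle,$$
and the tensor in the last column.
$$\begin{array}{|l|c|l|}\hline
G_i & j & \text{tensor}\\ \hline\hline
\SL(m),\ m>k & k & \text{none}\\ \hline
\SL(m),\ m\le k & m &
 \delta=f_1\wedge\dots\wedge f_m\in\Lambda^mF_m\setminus0\\ \hline
\Sp(l) & \min(k,l) &
 \beta=\varphi^*\omega\in F_j\wedge F\subseteq\Lambda^2F\\ \hline
\SO(m),\ m\ge2k & k & \beta=\varphi^*\omega\in S^2F\\ \hline
\end{array}$$
Let $Y_i$ be the variety of all pairs consisting of such a flag and a tensor
in the indicated set. It is a bundle over a flag variety of $F$.

\begin{lem}\label{rows}
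The map $\Omega_i\to Y_i$ is surjective, and its fibres are the
$B_i$-orbits.
\end{lem}

\begin{proof}
The flag and the tensor are clearly $B_i$-invariant. For $\SL(m)$ the lemma
is row reduction. Lower triangular matrices carry $f_1,\dots,f_j$ to any
other sequence with the same flag, and they can clear the remaining rows. If
$m>k$, the last diagonal entry can be chosen to make the determinant $1$. If
$m\le k$, the determinant is $1$ exactly when $\delta$ is preserved.

In the other two cases $\beta$ is a sum of the exterior, respectively
symmetric, products of $f_s$ with $f_{m+1-s}$. The last $j$ rows can be
chosen freely, so $\beta$ ranges over the indicated space. This gives
surjectivity.

Suppose that $\varphi$ and $\varphi'$ have the same flag and the same
$\beta$. Let $I$ be the isotropic subspace spanned by the last $j$ basis
vectors. Then $I^\perp$ is given by the vanishing of the first $j$
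coordinates. Since $B_i$ induces the full lower triangular group on
$V_i/I^\perp$, we may assume that $\varphi\equiv\varphi'$ modulo $I^\perp$.
Write $E=E_0\oplus E_1$ with $E_1=\varphi^{-1}(I^\perp)$. The subspaces
$$D=\varphi(E_0)\oplus I,\qquad D'=\varphi'(E_0)\oplus I$$
are nondegenerate, and both $D^\perp$ and $(D')^\perp$ project isometrically
onto $I^\perp/I$. Define $g\in\GL(V_i)$ to be the identity on $I$, the map
$\varphi(e)\mapsto\varphi'(e)$ on $\varphi(E_0)$, and the composite
$D^\perp\cong I^\perp/I\cong(D')^\perp$ on $D^\perp$. Then $g$ is an
isometry, and it induces the identity on $I$, on $I^\perp/I$ and on
$V_i/I^\perp$. So $g$ is lower unitriangular and lies in $B_i$.

We have $g\varphi=\varphi'$ on $E_0$. If $E_1\ne0$, then $G_i=\Sp(l)$ with
$j=l<k$, so $I^\perp=I$. For $e\in E_1$ the vectors $\varphi(e)$ and
$\varphi'(e)$ lie in $I$, and they have the same pairing $\beta(e,\cdot)$
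with $V_i/I\cong E_0$. Hence $\varphi'(e)=\varphi(e)=g\varphi(e)$.
\end{proof}

The map of Lemma \ref{rows} is equivariant for $\GL(F)\times Z$. Here $Z$
fixes the flag and acts with weight $m\chi_i$ on $\delta$ and with weight
$2\chi_i$ on $\beta$; we identify characters of tori with their
differentials. Now $M$ is the quotient by $\GL(F)$ of the set of injective
maps in $\operatorname{Hom}(E,V)$, and $\prod\Omega_i$ is another dense open
subset of the same space. Applying (A) to both quotients, for the group
$B\times\GL(F)$, we obtain the following.

\begin{prop}\label{transfer}
Outside row $2$, $B$ has an open orbit in $M$ if and only if
$\GL(F)\times Z$ has an open orbit in $Y=Y_1\times\dots\times Y_r$.
\end{prop}

\subsection{The groups of Table 2}

By Proposition \ref{transfer} and (B), it remains to put the $r$ flags in
general position and let their stabilizer act on the tensors. We need one
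classical fact.

\begin{lem}\label{borel}
For any finite dimensional space $F$, a Borel subgroup of $\GL(F)$ has an
open orbit in each of $S^2F$, $F\oplus\Lambda^2F$ and $\Lambda^2F$.
\end{lem}

\begin{proof}
For $S^2F$ this is completing squares. For the second space, take the lower
triangular group in a basis $e_1,e_2,\dots$ of $F$, and put
$F'=\langle e_2,e_3,\dots\rangle$. The orbit of $e_1$ is open in $F$. Its
stabilizer contains a Borel subgroup of $\GL(F')$, which acts on
$\Lambda^2F=(e_1\wedge F')\oplus\Lambda^2F'\cong F'\oplus\Lambda^2F'$. We
conclude by (B) and induction on $\dim F$. The third space is a quotient of
the second.
\end{proof}

\subsubsection{The case of rows 1 and 3}

Since $n\ge2k$, the flag of the first summand is complete. Its stabilizer is
a Borel subgroup of $\GL(F)$. In row 3 we have $Y_2=F\setminus0$. So the
fibre of $Y$ over the first flag is a point, $S^2F$, $\Lambda^2F$ or
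$\Lambda^2F\times(F\setminus0)$. By Lemma \ref{borel} there is an open orbit
for every $Z$, in agreement with (ii).

\subsubsection{The case of row 2}

Here $G=\Spin(7)$, and (ii) is no condition. We use the standard passage from
a double flag variety to a Levi module, as in \cite{Li}. Let $P\supset B$ be
the stabilizer of the highest weight line in $\C^8$. It is also the
stabilizer of an isotropic $3$-plane in $\C^7$. So its standard Levi subgroup
$L$ acts on its nilradical $\mf n$ as $\GL(3)$ acts on
$\C^3\oplus\Lambda^2\C^3$. In particular $Q=G/P\subset\PP^7$ has dimension
$6$.

The lowest weight line $x\in Q$ has the opposite parabolic subgroup as its
stabilizer. Hence $X\mapsto\exp(X)x$ is an $L$-equivariant open embedding of
$\mf n$ in $Q$. Thus $Bx$ is open, and by Lemma \ref{borel} the group
$B\cap L\subseteq B_x$ has an open orbit in $Q$. By (B), $B$ has an open
orbit in $Q\times Q$. The hypersurface $Q$ is not a hyperplane, because
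$\C^8$ is irreducible. So a general line of $\PP^7$ joins two points of $Q$,
and $B$ has an open orbit in $Gr(2,8)$.

\subsubsection{The case of rows 4, 5 and 6}

In these rows the flag of the first summand $\C^p$ is complete, that is,
$p\ge k-1$. Indeed, in rows 4 and 5 we have $2p+1\ge n\ge2k$, so that even
$p\ge k$. In row 6 either $k=3$ and $p\ge2$, or $p\ge2k-4\ge k$.

Let $j$ be the length of the second flag. When the two flags are in general
position, there is a basis of $F$ in which they are
$$\langle e_k\rangle\subset\langle e_k,e_{k-1}\rangle\subset\cdots
\qquad\text{and}\qquad
\langle e_1\rangle\subset\dots\subset\langle e_1,\dots,e_j\rangle.$$
Their stabilizer in $\GL(F)$ is $T\ltimes N$. Here $T$ is the diagonal torus,
with characters $\varepsilon_1,\dots,\varepsilon_k$, and $N$ is the lower
unitriangular group of $\langle e_{j+1},\dots,e_k\rangle$, fixing
$e_1,\dots,e_j$.

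In each row we list $N$-invariant functions on the fibre of $Y$ over this
pair of flags. The torus $T\times Z$ rescales each of them by a weight. On
the set where none of them vanishes, they define a map onto some $(\C^*)^s$
whose fibres are the $N$-orbits. By (A) and (B), \emph{there is an open orbit
in $Y$ if and only if these weights are linearly independent.}

\medskip\noindent
{\bf Row 4.} The functions are the coefficients of $\delta_1$ and $\delta_2$,
when these tensors are present. Their weights are
\begin{equation}\label{deltas}
\varepsilon_1+\dots+\varepsilon_k+k\chi_1\quad(\text{if }p=k),\qquad
\varepsilon_1+\dots+\varepsilon_q+q\chi_2\quad(\text{if }q\le k).
\end{equation}
If $p>k$, there is at most one weight and it is nonzero; also $|\Sigma|\le1$.
If $p=k$, then $q=k$, and the weights are independent exactly when
$\chi_1\ne\chi_2$. In both cases we obtain (ii).

\medskip\noindent
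{\bf Row 5.} There is in addition a vector
$v=\sum v_se_s\in Y_3=F\setminus0$. Its $N$-orbit is determined by the
coordinates $v_s$ with $s\le h=\min(q+1,k)$, whose weights are
$\varepsilon_s+\chi_3$. If $p=k$, then $q\ge k-1$ and $h=k$. So in all cases
only $\varepsilon_1,\dots,\varepsilon_h$ occur in (\ref{deltas}). Modulo the
weights of the $v_s$, the weights (\ref{deltas}) become
$$k(\chi_1-\chi_3)\quad(\text{if }1\in\Sigma),\qquad
q(\chi_2-\chi_3)\quad(\text{if }2\in\Sigma).$$
Since $3\in\Sigma$, linear independence is again (ii).

\medskip\noindent
{\bf Row 6.} We may take $j=2$. This is clear if $l=2$. If $k=3$, a flag of
length $2$ is already complete and $F_2\wedge F=\Lambda^2F$, so $Y_2$ does
not depend on $l$. Write
$$\beta=c\,e_1\wedge e_2+e_1\wedge u+e_2\wedge w,\qquad
u,w\in\langle e_3,\dots,e_k\rangle.$$
The group $N$ fixes $c$ and acts by row operations on the matrix with columns
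$u,w$. So the orbit of $\beta$ is determined by $c$, $u_3$, $w_3$ and, if
$k\ge4$, the minor $u_3w_4-u_4w_3$. With $\eta_s=\varepsilon_s+\chi_2$, their
weights are
$$\eta_1+\eta_2,\qquad\eta_1+\eta_3,\qquad\eta_2+\eta_3,\qquad
\eta_1+\eta_2+\eta_3+\eta_4\quad(\text{if }k\ge4).$$
These form a basis of the span of the $\eta_s$ with $s\le\min(k,4)$. If
$p>k$, there is no other weight, and $|\Sigma|=1$. If $p\le k$, then $k=3$ or
$p=k=4$. In that case $\delta_1$ contributes the weight
$\varepsilon_{k-p+1}+\dots+\varepsilon_k+p\chi_1$, which is congruent to
$p(\chi_1-\chi_2)$ modulo the span above. Independence then means
$\chi_1\ne\chi_2$, which is (ii).

\subsubsection{The case of row 7}

Here $k=2$. For a symplectic summand, the open part $\beta\ne0$ of $Y_i$ is
the variety attached to $\SL(2)$, with the same action of $\GL(F)\times Z$.
We may therefore replace every $\Sp(l)$ by $\SL(2)$, and this does not change
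$\Sigma$. If $r=2$, both summands have dimension at least $2$, since rows 3
and 4 are excluded. So the replacement leads to row 4.

If $r=3$, the flags are three points of $\PP(F)=\PP^1$. The triples of
distinct points form one orbit, and the stabilizer is the group of scalars,
with character $\varepsilon$. The fibre is a product of copies of $\C^*$, one
for each $i\in\Sigma$, with weight $\varepsilon+\chi_i$ or
$2(\varepsilon+\chi_i)$. These weights are linearly independent exactly when
the $\chi_i$, $i\in\Sigma$, are affinely independent.

\medskip
This completes the proof of Theorem \ref{main}, and hence of Theorem
\ref{ss}. \qed

\section{Appendix}

Let $\mf g$ be a complex simple Lie algebra with Borel subalgebra $\mf b$.
The third column of Table I gives the dimensions $m$ of the nontrivial
irreducible modules with $2(m-2)\le\dim\mf b$. The fourth column gives the
linear groups they define. The last column gives the least dimension $m'$ of
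any other nontrivial irreducible module, and in every line
$2(m'-2)>\dim\mf b$.

To check the last column, recall from Weyl's formula that the dimension
increases when a nonzero dominant weight is added to the highest weight. So
one needs to look only at the fundamental weights and at sums of two highest
weights from the third column. The dimensions of these modules are classical;
see for instance the Reference Chapter of \cite{OV}.

\begin{center}
{\bf Table I:} Small modules of the simple Lie algebras\nopagebreak

\medskip\small
$\begin{array}{|l|c|c|c|c|}\hline
\mf g & \dim\mf b & m & \text{groups} & m'\\ \hline\hline
\mf{sl}(2) & 2 & 2,\ 3 & \SL(2),\ \SO(3) & 4\\ \hline
\mf{sl}(3) & 5 & 3,\ 3 & \SL(3) & 6\\ \hline
\mf{sl}(4) & 9 & 4,\ 4,\ 6 & \SL(4),\ \SO(6) & 10\\ \hline
\mf{sl}(p),\ p\ge5 & (p-1)(p+2)/2 & p,\ p & \SL(p) & p(p-1)/2\\ \hline
\asp(2) & 6 & 4,\ 5 & \Sp(2),\ \SO(5) & 10\\ \hline
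\asp(l),\ l\ge3 & l(l+1) & 2l & \Sp(l) & 2l^2-l-1\\ \hline
\so(7) & 12 & 7,\ 8 & \SO(7),\ \Spin(7) & 21\\ \hline
\so(8) & 16 & 8,\ 8,\ 8 & \SO(8) & 28\\ \hline
\so(p),\ p\ge9 & \lfloor p^2/4\rfloor & p & \SO(p) &
 \min\{2^{\lfloor(p-1)/2\rfloor},\ p(p-1)/2\}\\ \hline
\mf g_2,\ \mf f_4 & 8,\ 28 & \text{none} & & 7,\ 26\\ \hline
\mf e_6,\ \mf e_7,\ \mf e_8 & 42,\ 70,\ 128 & \text{none} & &
 27,\ 56,\ 248\\ \hline
\end{array}$
\end{center}

\end{document}
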